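\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\title{On the subgroups realized by fibrations with unique path lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbh}{\mathbb{H}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\pix}{\pi_{1}(X,x_0)}
\newcommand{\pih}{\pi_{1}^{h}(X,x_0)}
\newcommand{\pit}{\pi_{1}^{\tau}(X,x_0)}

\begin{document}

\begin{abstract}
Brazas and Mitra classified the maps with the continuous path-covering property over a Hausdorff space $X$: up to weak equivalence, they correspond to the subgroups $H\leq\pi_1(X,x_0)$ whose coset space is totally path-disconnected in the quotient topology. We extend this theorem to locally Hausdorff spaces and show that each class contains a map that lifts homotopies of all $k$-spaces. We then classify Hurewicz fibrations with unique path lifting, up to weak equivalence, over an arbitrary path-connected space. The criterion is the same, but it refers to an explicit coarser topology on $\pi_1$. Examples show that the two classifications differ over the Hawaiian earring, and for the trivial subgroup over a Peano continuum. We also construct a locally path-connected $T_1$ space over which the first classification fails for every choice of topology on $\pi_1$.
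\end{abstract}
\maketitle

\section{Introduction}

Coverings of a locally well-behaved space are determined by subgroups of its fundamental group, and every generalized covering theory has to decide how much of this correspondence to keep. The Hurewicz fibrations with unique path lifting of \cite[Chapter 2]{Spanier} have excellent formal properties, but it is not evident which subgroups they realize. Brazas and Mitra \cite{BM} obtained a classification by asking for less. In their terminology, $p:E\to X$ has the \textit{continuous path-covering property} if it induces a homeomorphism $P(E,e)\to P(X,p(e))$ of based path spaces for each $e\in E$. A based map $p$ \textit{corresponds to} $H\leq\pix$ if $p_\#(\pi_1(E,e_0))=H$. Their main result \cite[Theorem 1.2]{BM} concerns a path-connected Hausdorff space $X$, with $\pix$ topologized as a quotient of the loop space. It says that a map with the continuous path-covering property corresponding to $H$ exists exactly when $\pix/H$ is totally path-disconnected. The map is unique up to \textit{weak equivalence}, the relation generated by bijective weak homotopy equivalences over $X$. In this paper, we strengthen this theorem, prove its counterpart for Hurewicz fibrations with no restriction on the path-connected base, and show that the two results cannot be merged.

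Earlier work on Hurewicz fibrations with unique path lifting has concentrated on particular constructions. Spanier showed that there is a universal one. Conner and Pave\v{s}i\'{c} \cite{CP} studied it together with inverse limits of coverings. With Herfort, they found fibrations that are not such limits \cite{CHP1} and gave conditions for recognizing limits of finite coverings \cite{CHP2}. Fischer and Garcia \cite{FG} examined the fibration property for the standard covering construction. Many topologies on $\pi_1$ are compared with covering theories in \cite{SM}. We know of no earlier characterization of the subgroups realized by Hurewicz fibrations with unique path lifting; in the concluding diagram of \cite{BM}, this is the one class of maps with no condition on $H$ beside it.

In Section \ref{sec:k}, we return to the construction used in \cite{BM} and weaken the hypothesis while strengthening the conclusion. Recall that $k$-spaces include all first countable spaces, all locally compact Hausdorff spaces, and their quotients.

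\begin{theorem}\label{thm:k}
Let $(X,x_0)$ be path connected and locally Hausdorff. For $H\leq\pix$, the following are equivalent:
\begin{enumerate}
\item $\pix/H$ is totally path-disconnected,
\item $H$ corresponds to a map with the continuous path-covering property,
\item $H$ corresponds to a map with the continuous path-covering property that has the homotopy lifting property for every $k$-space.
\end{enumerate}
Moreover, if $p:E\to X$ has the continuous path-covering property and the endpoint map $P(E,e_0)\to E$ is quotient, then $p$ itself has the homotopy lifting property for every $k$-space.
\end{theorem}

Section \ref{sec:h} contains our main classification. We define a functorial topology on the fundamental group and denote the result by $\pih$. A basic neighborhood of the identity consists of the classes of loops $\gamma_1\cdots\gamma_{2n}$ whose factors approximately cancel in non-crossing pairs (Definition \ref{def:gauge}).

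\begin{theorem}\label{thm:h}
Let $(X,x_0)$ be any path-connected space and $H\leq\pix$. There is a Hurewicz fibration with unique path lifting that corresponds to $H$ if and only if $\pih/H$ is totally path-disconnected. In that case, one of these fibrations maps onto every other by a based, bijective weak homotopy equivalence over $X$.
\end{theorem}

No separation axiom or local condition is needed here. In particular, the theorem identifies the fundamental group of the universal fibration over every path-connected space (Corollary \ref{cor:universal}).

One would prefer a single statement, namely Theorem \ref{thm:h} with a familiar topology in place of the new one. The natural candidates are the quotient topology and the group topology $\pit$ of \cite{Btau}. For locally path-connected $X$, our topology lies between them. In Section \ref{sec:compare}, we show that neither candidate works. We also show that the class of $k$-spaces in Theorem \ref{thm:k} cannot be enlarged by the Arens--Fort space, which is countable and has one non-isolated point.

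\begin{theorem}\label{thm:compare}
Let $\bbh$ be the Hawaiian earring.
\begin{enumerate}
\item There is a Peano continuum $T$ with $\pi_1(T)$ totally path-disconnected such that no map $E\to T$ with the continuous path-covering property and $E$ simply connected has the homotopy lifting property for the Arens--Fort space.
\item There is a normal subgroup of $\pi_1(\bbh)$ that corresponds to a map with the continuous path-covering property but to no Hurewicz fibration with unique path lifting.
\item There is a Hurewicz fibration with unique path lifting over $\bbh$ whose subgroup is not closed in $\pi_1^\tau(\bbh)$.
\item There is a separable metrizable space $M$ with $\pi_1(M)$ discrete of order two that admits no simply connected Hurewicz fibration with unique path lifting.
\end{enumerate}
\end{theorem}

Comparing $M$ with the projective plane shows that the group $\pix$ with its quotient topology does not determine which subgroups are realized by Hurewicz fibrations with unique path lifting.

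Finally, in Section \ref{sec:sep}, we show that the separation hypothesis in Theorem \ref{thm:k} cannot be dropped. This time a change of topology does not help.

\begin{theorem}\label{thm:sep}
There is a connected, locally path-connected, second countable $T_1$ space $X$, locally Hausdorff except at one point $z$, with the following property. For no topology on the set $\pi_1(X,z)$ are the subgroups with totally path-disconnected coset space exactly those that correspond to maps with the continuous path-covering property. In particular, the implication $(1)\Rightarrow(2)$ of Theorem \ref{thm:k} fails for $X$.
\end{theorem}

Section \ref{sec:diagram} collects the results in a diagram.

\section{Notation and Preliminaries}

\subsection{Path spaces}

Spaces satisfy no separation axiom unless one is stated. Let $I=[0,1]$. We write $P(X)\supseteq P(X,x)\supseteq\Omega(X,x)$ for the spaces of all paths, paths starting at $x$, and loops at $x$, with the compact-open topology. The reverse of $\alpha$ is $\alpha^-$, and $\alpha_t(s)=\alpha(st)$. Reversal, concatenation, and $(\alpha,t)\mapsto\alpha_t$ are continuous. A function $Z\times I\to X$ is continuous if and only if its adjoint is a continuous function $Z\to P(X)$.

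We call $Z$ a \textit{$k$-space} if a function defined on $Z$ is continuous whenever its composite with each map from a compact Hausdorff space into $Z$ is continuous. A space is \textit{totally path-disconnected} if all of its paths are constant. Such a space is $T_1$, because a non-discrete two-point space is path connected. A space that injects continuously into a totally path-disconnected space is totally path-disconnected.

\subsection{Topologized fundamental groups}

Without a superscript, $\pix$ carries the quotient topology from $\Omega(X,x_0)$. Its translations are homeomorphisms, and induced homomorphisms are continuous \cite{BF}. We write $\pit$ for the same group with the finest group topology that makes $\Omega(X,x_0)\to\pix$ continuous \cite{Btau}. For any topology on a group $G$, the set $G/H$ of cosets $Hg$ is given the quotient topology.

\begin{lemma}\label{lem:finite}
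Let $G$ be a group with an arbitrary topology, and let $H\leq K\leq G$ with $[K:H]$ finite. If every coset $Hg$ is closed and $G/K$ is totally path-disconnected, then so is $G/H$.
\end{lemma}

\begin{proof}
A path in $G/H$ has constant image in $G/K$. It therefore lies in a finite subspace of the $T_1$ space $G/H$, and such a subspace is discrete.
\end{proof}

\subsection{Maps with unique lifting properties}

Bases and total spaces are non-empty and path connected. When a pullback or an inverse limit is not path connected, we pass to the path component of its basepoint.

We use the following standard facts \cite[Section 2.2]{Spanier}, \cite[Section 2]{CP}. A Hurewicz fibration has unique path lifting if and only if its fibers are totally path-disconnected. These fibrations include covering projections and are closed under composition, products, pullbacks, and inverse limits. They have the continuous path-covering property, as one sees by lifting the evaluation homotopy $P(X,x)\times I\to X$.

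The next lemma collects facts from \cite{BM}. We indicate the proofs to make clear that no separation axiom is involved. Here $e\alpha$ denotes the endpoint of the lift of $\alpha$ that starts at $e$.

\begin{lemma}\label{lem:basic}
Let $p:(E,e_0)\to(X,x_0)$ have the continuous path-covering property and correspond to $H$.
\begin{enumerate}
\item The fibers of $p$ are totally path-disconnected. For fixed $e$, the point $e\alpha$ is continuous in $\alpha$ and depends only on its path-homotopy class. Moreover, $e_0\alpha=e_0\beta$ if and only if $\alpha(1)=\beta(1)$ and $[\alpha\cdot\beta^-]\in H$.
\item $\pix/H$ is totally path-disconnected.
\item The continuous path-covering property is preserved by composition, products, and pullbacks. The pullback of $p$ along a based map $f$ corresponds to $f_\#^{-1}(H)$.
\item A continuous bijection over $X$ between two maps with the continuous path-covering property is a weak homotopy equivalence.
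\end{enumerate}
\end{lemma}

\begin{proof}
(1) A path in a fiber lifts a constant path, so it is constant. A path-homotopy is a path in $P(X,p(e))$, and the endpoints of its lift move in a fiber. Thus path-homotopies lift to path-homotopies, and the last assertion follows as for coverings.

(2) By (1), $\alpha\mapsto e_0\alpha$ induces a continuous injection $\pix/H\to p^{-1}(x_0)$.

(3) Composition is clear, and based path spaces preserve products and pullbacks. A loop $\alpha$ lifts to a loop in the pullback exactly when $f\circ\alpha$ lifts to a loop in $E$.

(4) The bijection induces a homeomorphism of based path spaces, which restricts to a homeomorphism of loop spaces.
\end{proof}

For any $H\leq\pix$, let $\tX_H$ be the \textit{set} of classes $H[\alpha]$ of paths $\alpha\in P(X,x_0)$ under the relation in Lemma \ref{lem:basic}(1). Its basepoint is the class of the constant path. Put $p_H(H[\alpha])=\alpha(1)$, so that the fiber over $x_0$ is the set $\pix/H$. If $e=H[\eta]$ and $\alpha(0)=p_H(e)$, put $e\alpha=H[\eta\cdot\alpha]$. We call the function $t\mapsto e\alpha_t$ the \textit{standard lift} of $\alpha$ at $e$.

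If $p$ is as in Lemma \ref{lem:basic}, then $H[\alpha]\mapsto e_0\alpha$ is a bijection $\tX_H\to E$ under which the two meanings of $e\alpha$ agree. We therefore regard $E$ as $\tX_H$ with some topology.

\section{Homotopy lifting for $k$-spaces}\label{sec:k}

Let $\tX_H^q$ be $\tX_H$ with the quotient topology from $q_H:P(X,x_0)\to\tX_H$. The first lemma is essentially contained in \cite[Section 6]{BM}.

\begin{lemma}\label{lem:q}
Let $X$ be path connected.
\begin{enumerate}
\item If every path in $\tX_H^q$ is a standard lift, then $p_H:\tX_H^q\to X$ has the continuous path-covering property and corresponds to $H$.
\item If $p:E\to X$ has the continuous path-covering property and corresponds to $H$, then so does $p_H$, and the identity $\tX_H^q\to E$ is a weak homotopy equivalence. It is a homeomorphism if $P(E,e_0)\to E$ is quotient.
\end{enumerate}
\end{lemma}

\begin{proof}
For $e=H[\eta]$, the point $e\alpha_t=q_H(\eta\cdot\alpha_t)$ is continuous in $(\alpha,t)$. So standard lifts at $e$ are paths and depend continuously on $\alpha$. The standard lift of a loop at the basepoint closes up exactly when its class lies in $H$. This gives (1).

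In (2), the map $P(X,x_0)\cong P(E,e_0)\to E$ makes the same identifications as $q_H$. Hence $\tX_H^q\to E$ is continuous, and it is a homeomorphism if that map is quotient. Every path in $\tX_H^q$ is then a path in $E$, hence a standard lift. Apply (1) and Lemma \ref{lem:basic}(4).
\end{proof}

In particular, over any path-connected space, two maps with the continuous path-covering property that correspond to the same subgroup are weakly equivalent.

Brazas and Mitra apply Whitehead's theorem on products of quotient maps to the graph of a path. We apply their idea to an arbitrary compact family of paths.

\begin{lemma}\label{lem:family}
Let $K$ be compact Hausdorff, let $a:K\to P(X)$ be continuous, and suppose that the graph $\{(a(k)(0),k)\mid k\in K\}$ is locally closed in $X\times K$. Put
\[D=\{(e,k)\in\tX_H^q\times K\mid p_H(e)=a(k)(0)\}.\]
Then $(e,k)\mapsto e\,a(k)$ is a continuous map $D\to\tX_H^q$. If every $a(k)$ ends at $x_0$, it is also continuous as a map $D\to\pix/H$.
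\end{lemma}

\begin{proof}
The product of a quotient map with the identity of a compact Hausdorff space is quotient \cite[Theorem 3.3.17]{Engelking}, so $q_H\times id_K$ is quotient. The set $D$ is the preimage of the graph, so it is locally closed. A quotient map remains quotient when restricted over an open or a closed subset of its target. Therefore $D$ is a quotient of
\[D'=\{(\beta,k)\in P(X,x_0)\times K\mid\beta(1)=a(k)(0)\}.\]
The function in question is induced by $(\beta,k)\mapsto\beta\cdot a(k)$. This is a continuous map from $D'$ to $P(X,x_0)$, or to $\Omega(X,x_0)$ in the second case.
\end{proof}

If $X$ is locally Hausdorff, the graph of every map $f:K\to X$ is locally closed. Indeed, it is closed in each of the open sets $U\times f^{-1}(U)$ with $U\subseteq X$ open and Hausdorff, and these sets cover it.

Let $\beta$ be a path in $\tX_H^q$, put $\alpha=p_H\circ\beta$, and choose a path $\eta$ from $x_0$ to $\alpha(0)$. Define the \textit{deviation} of $\beta$ to be the function
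\[d_\beta:I\to\pix/H,\qquad d_\beta(t)=\beta(t)\,(\alpha_t)^-\,\eta^-.\]
It is constant exactly when $\beta$ is a standard lift. Lemma \ref{lem:family}, applied with $a(t)=(\alpha_t)^-\cdot\eta^-$, gives the following.

\begin{corollary}\label{cor:dev}
If $C\subseteq I$ is compact and the graph of $\alpha|_C$ is locally closed in $X\times C$, then $d_\beta|_C$ is continuous.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:k}]
The implication (3) $\Rightarrow$ (2) is trivial, and (2) $\Rightarrow$ (1) is Lemma \ref{lem:basic}(2). Assume (1). Every deviation is continuous by Corollary \ref{cor:dev}, hence constant. By Lemma \ref{lem:q}(1), $p_H:\tX_H^q\to X$ has the continuous path-covering property and corresponds to $H$.

Let $f:Z\to\tX_H^q$ and $g:Z\times I\to X$ be maps with $p_H(f(z))=g(z,0)$. Define the continuous map $a:Z\times I\to P(X)$ and the function $G$ by
\begin{equation}\label{eq:lift}
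a(z,t)(s)=g(z,st),\qquad G(z,t)=f(z)\,a(z,t).
\end{equation}
Then $p_H\circ G=g$ and $G(z,0)=f(z)$. If $Z$ is compact Hausdorff, $G$ is continuous by Lemma \ref{lem:family} with $K=Z\times I$. If $Z$ is a $k$-space, this shows that the adjoint $Z\to P(\tX_H^q)$ of $G$ is continuous after composition with any map from a compact Hausdorff space. So the adjoint is continuous, and hence so is $G$. This proves (3). The last assertion follows from Lemma \ref{lem:q}(2).
\end{proof}

\begin{corollary}
Let $p:E\to X$ be a map of metrizable spaces with the continuous path-covering property. If $P(E,e_0)\to E$ is quotient, then $p$ is a Hurewicz fibration.
\end{corollary}

\begin{proof}
The space $\{(e,\alpha)\in E\times P(X)\mid p(e)=\alpha(0)\}$ is metrizable. Homotopy lifting for this space yields a continuous lifting function, so $p$ is a Hurewicz fibration \cite[Theorem 2.7.8]{Spanier}.
\end{proof}

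\section{Classifying Hurewicz fibrations with unique path lifting}\label{sec:h}

In this section, $X$ is an arbitrary path-connected space. For $V\subseteq\tX_H$ and $N\subseteq P(X)$, let $VN$ be the set of all $e\alpha$ with $e\in V$, $\alpha\in N$, and $\alpha(0)=p_H(e)$.

\begin{definition}
A topology on $\tX_H$ is \textit{admissible} if $p_H$ is continuous and $(e,\alpha)\mapsto e\alpha$ is continuous on $\{(e,\alpha)\in\tX_H\times P(X)\mid p_H(e)=\alpha(0)\}$.
\end{definition}

\begin{lemma}\label{lem:adm}
For a topology on $\tX_H$, the following are equivalent:
\begin{enumerate}
\item it is admissible and $p_H^{-1}(x_0)$ is totally path-disconnected,
\item $p_H$ is a Hurewicz fibration with unique path lifting, and its lifts are the standard lifts.
\end{enumerate}
In that case, $\tX_H$ is path connected and $p_H$ corresponds to $H$.
\end{lemma}

\begin{proof}
Assume (1). Formula \eqref{eq:lift} gives a continuous lift for every space $Z$, so $p_H$ is a Hurewicz fibration. For any path $\alpha$, the map $e\mapsto e\alpha$ is a homeomorphism between the fibers over its endpoints. Hence all fibers are totally path-disconnected and lifts are unique. The last assertion follows from the form of the standard lifts.

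Assume (2). Lift the homotopy $((e,\alpha),t)\mapsto\alpha(t)$ starting from the map $(e,\alpha)\mapsto e$. At time $1$, the lift is $(e,\alpha)\mapsto e\alpha$, so this map is continuous. The fibers are totally path-disconnected by unique path lifting.
\end{proof}

It is a formal fact that there is a finest admissible topology; compare the construction of the universal fibration in \cite{Spanier,CP}. Our task is to describe it in terms of paths in $X$, in a way that does not depend on $H$.

A partition of $\{1,\dots,2n\}$ into pairs is \textit{non-crossing} if it has no two pairs $\{i,j\}$, $\{i',j'\}$ with $i<i'<j<j'$. Such pairings are familiar from the theory of free topological groups; see \cite{Sipacheva}. Call an interval $(a,b]=\{a+1,\dots,b\}$ \textit{balanced} if it is a union of pairs. If $(a,b]$ is balanced and non-empty, and $a+1$ is paired with $j$, then $(a+1,j-1]$ and $(j,b]$ are balanced.

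\begin{definition}\label{def:gauge}
A \textit{gauge} $\sigma$ on $X$ assigns to each non-empty finite sequence $(\gamma_1,\dots,\gamma_i)$ of paths an open neighborhood $\sigma(\gamma_1,\dots,\gamma_i)$ of $\gamma_i^-$ in $P(X)$. A sequence $(\gamma_1,\dots,\gamma_{2n})$ of consecutive paths, $n\geq0$, is \textit{$\sigma$-cancelling} if there is a non-crossing pairing such that
\[\gamma_j\in\sigma(\gamma_1,\dots,\gamma_i)\quad\text{for each of its pairs }i<j.\]
Let $N(\sigma)$ be the set of classes $[\gamma_1\cdots\gamma_{2n}]$ of $\sigma$-cancelling sequences that begin and end at $x_0$. We write $\pih$ for the fundamental group with the topology in which the sets $gN(\sigma)$ form a neighborhood basis at $g$.
\end{definition}

The lemmas below show that this does define a topology. For $e\in\tX_H$, let $B(e,\sigma)$ be the set of points $e\gamma_1\cdots\gamma_{2n}$, where the sequence is $\sigma$-cancelling and begins at $p_H(e)$. The empty sequence gives $e\in B(e,\sigma)$. For a finite sequence of paths $\mathbf{s}$, let $\sigma_{\mathbf s}$ be the gauge $\sigma_{\mathbf s}(\mathbf t)=\sigma(\mathbf s,\mathbf t)$.

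\begin{lemma}\label{lem:basis}
There is an admissible topology on $\tX_H$ in which, for each $e$, the sets $B(e,\sigma)$ form a basis of open neighborhoods of $e$.
\end{lemma}

\begin{proof}
The termwise intersection of two gauges is a gauge, and $B(e,\sigma\cap\sigma')\subseteq B(e,\sigma)\cap B(e,\sigma')$. Suppose that $e'\in B(e,\sigma)$ is reached by the $\sigma$-cancelling sequence $\mathbf s$. If $\mathbf t$ is $\sigma_{\mathbf s}$-cancelling and begins at $p_H(e')$, then $(\mathbf s,\mathbf t)$ is $\sigma$-cancelling. So $B(e',\sigma_{\mathbf s})\subseteq B(e,\sigma)$, and we obtain a topology with the stated bases.

Let $U$ be an open neighborhood of $p_H(e)$. Put $\sigma(\gamma_1,\dots,\gamma_i)=\{\beta\mid\beta(1)\in U\}$ if $\gamma_i(0)\in U$, and let it be $P(X)$ otherwise. A $\sigma$-cancelling sequence splits into consecutive blocks whose first and last terms are paired. A block that begins in $U$ ends in $U$. Hence $p_H(B(e,\sigma))\subseteq U$, and $p_H$ is continuous.

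Finally, let $\alpha$ begin at $p_H(e)$ and let $\sigma$ be a gauge. The set $\sigma(\alpha^-)$ is a neighborhood of $\alpha$. Suppose that $\mathbf t$ is $\sigma_{(\alpha^-)}$-cancelling and begins at $p_H(e)$, and that $\beta\in\sigma(\alpha^-)$ begins where $\mathbf t$ ends. Pairing the first term with the last shows that $(\alpha^-,\mathbf t,\beta)$ is $\sigma$-cancelling. Therefore
\[B(e,\sigma_{(\alpha^-)})\,\sigma(\alpha^-)\subseteq B(e\alpha,\sigma),\]
which is continuity at $(e,\alpha)$.
\end{proof}

We write $\tX_H^h$ for $\tX_H$ with this topology.

\begin{lemma}\label{lem:finest}
The topology of $\tX_H^h$ is the finest admissible topology.
\end{lemma}

\begin{proof}
Fix an admissible topology $\mathscr T$, a set $O\in\mathscr T$, and $e\in O$. We construct a gauge $\sigma$ with $B(e,\sigma)\subseteq O$.

Let $v\in V\in\mathscr T$ and let $\gamma$ begin at $p_H(v)$. By continuity at $(v\gamma,\gamma^-)$, we may choose a set $V'(V,v,\gamma)\in\mathscr T$ containing $v\gamma$ and an open neighborhood $N'(V,v,\gamma)$ of $\gamma^-$ such that
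\begin{equation}\label{eq:choice}
V'(V,v,\gamma)\,N'(V,v,\gamma)\subseteq V.
\end{equation}
For consecutive paths $\gamma_1,\gamma_2,\dots$ beginning at $p_H(e)$, put $v_0=e$ and $v_i=e\gamma_1\cdots\gamma_i$. Starting from $\mathscr V_0=\{O\}$, define
\begin{align*}
\mathscr V_i&=\mathscr V_{i-1}\cup\{V'(V,v_{i-1},\gamma_i)\mid v_{i-1}\in V\in\mathscr V_{i-1}\},\\
\sigma(\gamma_1,\dots,\gamma_i)&=\bigcap\{N'(V,v_{i-1},\gamma_i)\mid v_{i-1}\in V\in\mathscr V_{i-1}\}.
\end{align*}
The family $\mathscr V_i$ is finite and depends only on $\gamma_1,\dots,\gamma_i$. An empty intersection means $P(X)$, and we give $\sigma$ the value $P(X)$ on all other sequences. Then $\sigma$ is a gauge.

Fix a $\sigma$-cancelling sequence $(\gamma_1,\dots,\gamma_{2n})$ beginning at $p_H(e)$, together with its pairing. We claim that if $(a,b]$ is balanced and $v_a\in V\in\mathscr V_a$, then $v_b\in V$. We use induction on $b-a$, the case $a=b$ being trivial. Let $a+1$ be paired with $j$. The set $V'=V'(V,v_a,\gamma_{a+1})$ belongs to $\mathscr V_{a+1}$ and contains $v_{a+1}$. The claim for $(a+1,j-1]$ gives $v_{j-1}\in V'$. Since
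\[\gamma_j\in\sigma(\gamma_1,\dots,\gamma_{a+1})\subseteq N'(V,v_a,\gamma_{a+1}),\]
inclusion \eqref{eq:choice} gives $v_j\in V$. As $V\in\mathscr V_j$, the claim for $(j,b]$ gives $v_b\in V$.

Taking $(a,b]=(0,2n]$ and $V=O$ shows that $B(e,\sigma)\subseteq O$.
\end{proof}

\begin{lemma}\label{lem:fiber}
The fiber of $\tX_H^h$ over $x_0$ is $\pih/H$ as a topological space.
\end{lemma}

\begin{proof}
For $H=1$, this holds because $B(g,\sigma)$ meets the fiber in $gN(\sigma)$. In general, the projection $r:\tX_1^h\to\tX_H^h$ maps $B(e,\sigma)$ onto $B(r(e),\sigma)$, so it is a continuous open surjection. The preimage of the fiber over $x_0$ is $\pih$. The restriction of $r$ to a full preimage is again open, hence quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:h}]
If $\pih/H$ is totally path-disconnected, then $p_H:\tX_H^h\to X$ is the required fibration by Lemmas \ref{lem:adm}, \ref{lem:basis}, and \ref{lem:fiber}.

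Conversely, let $p:E\to X$ be a Hurewicz fibration with unique path lifting that corresponds to $H$. By Lemma \ref{lem:adm}, $E$ is $\tX_H$ with an admissible topology. By Lemma \ref{lem:finest}, the identity $\tX_H^h\to E$ is continuous. It injects $\pih/H$ continuously into $p^{-1}(x_0)$, so $\pih/H$ is totally path-disconnected. Hence $\tX_H^h\to X$ is also a fibration with unique path lifting, and $\tX_H^h\to E$ is a weak homotopy equivalence by Lemma \ref{lem:basic}(4).
\end{proof}

\begin{corollary}\label{cor:universal}
There is a smallest subgroup $H_0$ for which $\pih/H_0$ is totally path-disconnected, and $\tX_{H_0}^h\to X$ is the universal Hurewicz fibration with unique path lifting. Its total space is simply connected if and only if $\pih$ is totally path-disconnected.
\end{corollary}

\begin{proof}
Let $H_0$ be the intersection of all $H$ with $\pih/H$ totally path-disconnected. Then $\pih/H_0$ injects continuously into the product of these coset spaces, so it is totally path-disconnected. If $E\to X$ is such a fibration and corresponds to $H$, then $\tX_{H_0}^h\to\tX_H^h\to E$ is a based map over $X$, and it is unique by unique path lifting.
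\end{proof}

We now compare the new topology with the two standard ones.

\begin{proposition}\label{prop:between}
The translations of $\pih$ are homeomorphisms, based maps induce continuous homomorphisms on $\pi_1^h$, and the identity $\pix\to\pih$ is continuous. If $X$ is locally path connected, the identity $\pih\to\pit$ is also continuous.
\end{proposition}

\begin{proof}
Left translations are continuous by definition. Admissibility gives the continuity of right translations and of $\Omega(X,x_0)\to\pih$. Given a based map $f:X\to Y$ and a gauge $\sigma$ on $Y$, the gauge
\[\sigma'(\gamma_1,\dots,\gamma_i)=\{\beta\mid f\circ\beta\in\sigma(f\circ\gamma_1,\dots,f\circ\gamma_i)\}\]
satisfies $f_\#(N(\sigma'))\subseteq N(\sigma)$.

Now let $X$ be locally path connected. The fundamental group acts on $\tX_1$ from the left. For open neighborhoods $W$ of $1$ in $\pit$ and $U$ of $p_1(e)$ in $X$, put
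\[\langle W,e,U\rangle=\{we\delta\mid w\in W,\ \delta\in P(U,p_1(e))\}.\]
If $e'=we\delta$ is one of these points, then $\langle Ww^{-1},e',U\rangle\subseteq\langle W,e,U\rangle$. So these sets are bases of open neighborhoods for a topology, and $p_1$ is continuous for it.

We check that it is admissible. Let $e=[\eta]$, let $\langle W,e\alpha,U\rangle$ be given, and choose $W'$ with $W'W'\subseteq W$. For consecutive paths $\delta,\beta,\epsilon$ leading from $\alpha(0)$ to $\alpha(1)$, put
\[w'=[\eta\cdot\delta\cdot\beta\cdot\epsilon\cdot\alpha^-\cdot\eta^-].\]
This class depends continuously on $(\delta,\beta,\epsilon)$, and it is trivial when $\beta=\alpha$ and $\delta,\epsilon$ are constant. So there are open sets $U_0\ni\alpha(0)$, $N\ni\alpha$, and $U_1\ni\alpha(1)$ such that $w'\in W'$ whenever $\delta$ lies in $U_0$, $\beta\in N$, and $\epsilon$ lies in $U_1$. We may assume that $U_1\subseteq U$ is path connected and that all paths in $N$ end in $U_1$. For $we\delta\in\langle W',e,U_0\rangle$ and $\beta\in N$ beginning at $\delta(1)$, a path $\epsilon$ as above then exists, and
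\[we\delta\beta=ww'(e\alpha)\epsilon^-\in\langle W,e\alpha,U\rangle.\]

Finally, let $O$ be open in $\pit$ and $g\in O$. Choose $W$ with $WgW\subseteq O$, and choose $U\ni x_0$ so that all based loops in $U$ have their classes in $W$. Then $\langle W,g,U\rangle$ meets the fiber over $x_0$ inside $O$. By Lemma \ref{lem:finest}, $O$ is open in $\pih$.
\end{proof}

\begin{corollary}
Suppose that $X$ is locally path connected and $\pix$ is a topological group. Then $H$ corresponds to a Hurewicz fibration with unique path lifting if and only if $\pix/H$ is totally path-disconnected.
\end{corollary}

\begin{proof}
The three topologies in Proposition \ref{prop:between} coincide.
\end{proof}

\section{Comparison of the two classifications}\label{sec:compare}

The \textit{Arens--Fort space} is $\bbn^2\cup\{\infty\}$ with the following topology. The points of $\bbn^2$ are isolated. A set containing $\infty$ is open if, for all but finitely many $n$, it contains $(n,j)$ for all but finitely many $j$. The doubly indexed loops in this section are in the spirit of those used by Fabel \cite{Fabel} to show that multiplication in $\pi_1(\bbh)$ is discontinuous.

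\begin{lemma}\label{lem:obstruction}
Let $H\leq\pix$. Suppose that there are loops $\delta_{n,j},\lambda_{n,j}\in\Omega(X,x_0)$, $n,j\in\bbn$, such that
\begin{enumerate}
\item for each $n$, the loops $\delta_{n,j}$ converge to a null-homotopic loop as $j\to\infty$,
\item each neighborhood of $x_0$ contains $\lambda_{n,j}(I)$ for all large $n$ and all $j$,
\item all classes $[\delta_{n,j}\cdot\lambda_{n,j}]$ lie in one coset $Hg\neq H$.
\end{enumerate}
Then no map with the continuous path-covering property that corresponds to $H$ has the homotopy lifting property for the Arens--Fort space.
\end{lemma}

\begin{proof}
Let $p:(E,e_0)\to(X,x_0)$ have the continuous path-covering property and correspond to $H$. By (1), the function given by $f(n,j)=e_0\delta_{n,j}$ and $f(\infty)=e_0$ is continuous. By (2), the homotopy that follows $\lambda_{n,j}$ at $(n,j)$ and is constant at $\infty$ is continuous. A lift starting at $f$ would end in a map that sends $\infty$ to $e_0$ and, by (3), all of $\bbn^2$ to a single point $e'\neq e_0$ of the same fiber. Then $e_0$ would lie in the closure of $\{e'\}$. This is impossible because fibers are $T_1$.
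\end{proof}

Let $\bbz_3$ denote the compact group of $3$-adic integers. The idea of the examples is that $3^j$ tends to $0$ in $\bbz_3$ while remaining odd.

\begin{lemma}\label{lem:B}
There is a based Peano continuum $B$ with a continuous group isomorphism $\pi_1(B)\to\bbz_3$ under which the elements $3^j$ are represented by loops $b_j$ converging to the constant loop.
\end{lemma}

\begin{proof}
Let $a\in\bbz_3$ act on $Q=\prod_{k\geq1}S^3$ by multiplying the $k$-th sphere $S^3\subseteq\mathbb C^2$ by $\exp(2\pi\sqrt{-1}\,a/3^k)$, where $a$ is read modulo $3^k$. This action is continuous and free. The orbit space $B$ is a Hausdorff image of the Peano continuum $Q$, so it is a Peano continuum.

The map $Q\to B$ is the inverse limit of the finite coverings $Q/3^k\bbz_3\to B$, hence a Hurewicz fibration with unique path lifting. Its fiber is the orbit $\bbz_3q_0\cong\bbz_3$ of the basepoint $q_0$. Since $Q$ is simply connected, the endpoints of lifts give a continuous isomorphism $\pi_1(B)\to\bbz_3$. Let $b_j$ be the image of a path from $q_0$ to $3^jq_0$ that is constant in the first $j$ coordinates.
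\end{proof}

Consider the Peano continuum $Y$ and the topological group $A$ given by
\[Y=\prod_{i\leq0}B\times\prod_{i\geq1}S^1\times SO(3),\qquad A=\prod_{i\leq0}\bbz_3\times\prod_{i\geq1}\bbz\times\bbz/2.\]
Let $y_*$ be the basepoint of $Y$, with $SO(3)$ based at the identity. There is a continuous isomorphism $\pi_1(Y,y_*)\to A$, by which we name elements. Let $u_i\in A$ be the $i$-th unit vector and let $c$ generate the factor $\bbz/2$.

Choose based maps $\iota:S^1\to B$ representing $1\in\bbz_3$ and $R:S^1\to SO(3)$ representing the generator. Define $f:Y\to Y$ by
\[f((y_i),r)=((y_i'),\,rR(y_1)),\qquad y_0'=\iota(y_1),\qquad y_i'=y_{i+1}\ \text{ for }i\neq0.\]
It induces the injective homomorphism
\[\varphi:A\to A,\qquad\varphi((k_i)_i,\epsilon)=((k_{i+1})_i,\ \epsilon+k_1\bmod2).\]
Let $T=Y\times I/(y,1)\sim(f(y),0)$ be the mapping torus, and identify $Y$ with $Y\times\{0\}\subseteq T$. As a Hausdorff image of $Y\times I$, the space $T$ is a Peano continuum. Let $\widehat T\to T$ be the infinite cyclic covering pulled back from $\bbr\to S^1$. It comes with a height function $\widehat T\to\bbr$ and is based at the copy of $y_*$ of height $0$.

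\begin{lemma}\label{lem:T}
The element $c$ is non-trivial in $\pi_1(\widehat T)$, and there is a continuous homomorphism $\theta:\pi_1(\widehat T)\to\bbz_3^{\bbz}$ with kernel $\{1,c\}$. Both $\pi_1(\widehat T)$ and $\pi_1(T)$ are totally path-disconnected.
\end{lemma}

\begin{proof}
For an integer $m\geq0$, let $\widehat T_m$ be the set of points of height at most $m$. Sliding upward along the mapping cylinders gives a deformation retraction $r_m$ of $\widehat T_m$ onto the copy of $Y$ at height $m$. On $\widehat T_m$ we have $r_{m+1}=f\circ r_m$. So the continuous maps
\[\kappa_m:\Omega(\widehat T_m)\to A,\qquad\kappa_m(\gamma)=[r_m\circ\gamma],\]
satisfy $\kappa_{m+1}=\varphi\circ\kappa_m$ on $\Omega(\widehat T_m)$. Every homotopy has bounded height and $\varphi$ is injective. Hence $\gamma\in\Omega(\widehat T_m)$ is null-homotopic in $\widehat T$ if and only if $\kappa_m(\gamma)=0$. In particular, $c\neq1$. The interiors of the sets $\Omega(\widehat T_m)$ cover $\Omega(\widehat T)$, so the null-homotopic loops form a closed set. Thus the points of $\pi_1(\widehat T)$ are closed.

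If $\kappa_m(\gamma)=((k_i)_i,\epsilon)$, put $\theta([\gamma])=(k_{i-m})_{i\in\bbz}$. By the formula for $\varphi$, this does not depend on $m$. It defines a homomorphism, which is continuous because each $\kappa_m$ is. Since $\varphi(c)=c$, its kernel is $\{1,c\}$. Lemma \ref{lem:finite}, applied to $1\leq\{1,c\}$, shows that $\pi_1(\widehat T)$ is totally path-disconnected.

By Theorem \ref{thm:k}, some map $E\to\widehat T$ with $E$ simply connected has the continuous path-covering property. So does the composite $E\to T$, and Lemma \ref{lem:basic}(2) gives the assertion about $\pi_1(T)$.
\end{proof}

The next example is a double covering of an inverse limit of coverings.

\begin{example}\label{ex:double}
Let $C_k$ be the $k$-th circle of $\bbh$, let $\ell_k$ be the loop around it, and let $s_k:\bbh\to S^1$ be the based map that collapses the other circles and sends $\ell_k$ to the standard loop. Pulling back $\bbr^{\bbn}\to(S^1)^{\bbn}$ gives a Hurewicz fibration with unique path lifting, whose total space is the path component $E_1$ of the basepoint (where $y=0$) in
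\[\{(x,y)\in\bbh\times\bbr^{\bbn}\mid\exp(2\pi\sqrt{-1}\,y_k)=s_k(x)\text{ for all }k\}.\]
For integers $j>n\geq2$, let $F_{n,j}\subseteq E_1$ be the set where $y_1=n$ and $y_n=j$. These sets are closed, pairwise disjoint, and form a locally finite family. Define $s:E_1\to S^1$ by $s(x,y)=s_j(x)$ on $F_{n,j}$, and $s=1$ elsewhere.

The function $s$ is continuous. It is the locally finite product of the functions $s_{n,j}$ that equal $s_j(x)$ on $F_{n,j}$ and $1$ elsewhere, so it suffices to consider $s_{n,j}$ near $F_{n,j}$. On the open set where $|y_1-n|<1$ and $|y_n-j|<1$, a point outside $F_{n,j}$ has $y_1$ or $y_n$ non-integral. Then $x\in C_1\cup C_n$ and $s_j(x)=1$. So $s_{n,j}=s_j(x)$ throughout this open set.

Let $E_2\to E_1$ be the pullback along $s$ of the double covering of $S^1$. The composite $E_2\to\bbh$ is a Hurewicz fibration with unique path lifting. Let $H_2\leq H_1$ be the subgroups corresponding to $E_2$ and $E_1$. Then $[H_1:H_2]\leq2$. For $j>n\geq2$, consider
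\begin{equation}\label{eq:g}
g_{n,j}=[\ell_n^{\,j}]\,[\ell_1^n\cdot\ell_j\cdot\ell_1^{-n}]\,[\ell_n^{-j}\cdot\ell_j^{-1}].
\end{equation}
All winding numbers of this loop vanish, so it lifts to a loop in $E_1$. The middle occurrence of $\ell_j$ lifts into $F_{n,j}$, where $s$ winds once. On the rest of the lift, either $y_1=0$ or $x\in C_1$, and so $s=1$. Therefore $g_{n,j}\in H_1\setminus H_2$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
(1) Let $\omega$ be the loop $\{y_*\}\times I$ in $T$. For $g\in A$ we have $g=[\omega]\varphi(g)[\omega]^{-1}$ in $\pi_1(T)$. In particular, $c$ commutes with $[\omega]$. For $n\geq1$, let $a_n$ be the loop around the $n$-th circle factor of $Y$, and regard $b_j$ as a loop in the factor with index $0$. Since $\varphi^n(u_n)=u_0+c$ and $3^j$ is odd, we have $\varphi^n(3^ju_n)=3^ju_0+c$. It follows that
\[[\omega^n\cdot b_j^-\cdot\omega^{-n}]\,[a_n^{3^j}]=c\neq1\qquad\text{for all }n,j\geq1.\]
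Apply Lemma \ref{lem:obstruction} with $H=1$, $\delta_{n,j}=\omega^n\cdot b_j^-\cdot\omega^{-n}$, and $\lambda_{n,j}=a_n^{3^j}$. Together with Lemma \ref{lem:T}, this proves (1).

(2) The loops $a_n$ and $b_j$ converge to the constant loop. So there is a map $\psi:\bbh\to T$ that sends $\ell_1$ to $\omega$, $\ell_{2n}$ to $a_n$, and $\ell_{2j+1}$ to $b_j$ for $n,j\geq 1$. Let $H=\ker\psi_\#$. Then $\pi_1(\bbh)/H$ injects continuously into $\pi_1(T)$. By Theorem \ref{thm:k}, $H$ corresponds to a map with the continuous path-covering property. Lemma \ref{lem:obstruction} applies with $\delta_{n,j}=\ell_1^n\cdot\ell_{2j+1}^-\cdot\ell_1^{-n}$ and $\lambda_{n,j}=\ell_{2n}^{3^j}$, so no such map is a Hurewicz fibration.

(3) Suppose that the subgroup $H_2$ of Example \ref{ex:double} is closed in $\pi_1^\tau(\bbh)$. Then so is its coset $H_1\setminus H_2$. Choose a neighborhood $W$ of $1$ such that $W^3$ misses this coset. Choose $n\geq2$ so that every loop in $\bigcup_{k\geq n}C_k$ has its class in $W$. Then choose $j>n$ with $[\ell_1^n\cdot\ell_j\cdot\ell_1^{-n}]\in W$. By \eqref{eq:g}, $g_{n,j}\in W^3$, a contradiction.

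(4) Let $N_k\leq\pi_1(\widehat T)$ consist of the elements $g$ with $\theta(g)_i\in3^k\bbz_3$ for $|i|\leq k$. These are open normal subgroups of finite index, and they decrease to $\{1,c\}$. Over a connected, locally path-connected space, every open normal subgroup corresponds to a covering projection \cite[Corollary 5.9]{FZ}. Let $M$ be the path component of the basepoint in the inverse limit of the resulting tower of finite coverings of $\widehat T$.

The space $M$ is separable and metrizable, and $M\to\widehat T$ is a Hurewicz fibration with unique path lifting that corresponds to $\{1,c\}$. So $\pi_1(M)$ has order two. It is discrete because it injects continuously into the $T_1$ space $\pi_1(\widehat T)$. A simply connected Hurewicz fibration with unique path lifting over $M$ would give one over $T$ by composition, contrary to (1).
\end{proof}

The groups $\pi_1(\bbh)$ and $\pi_1^\tau(\bbh)$ have the same open subgroups \cite[Corollary 3.9]{Btau}, so $H_2$ is not an intersection of open subgroups. The subgroup of an inverse limit of semicoverings is always such an intersection \cite[Section 7]{BM}. Hence the fibration in Example \ref{ex:double} is not even weakly equivalent to an inverse limit of semicoverings. Compare the examples in \cite{CHP1}.

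\section{The separation hypothesis}\label{sec:sep}

In this section, $\equiv$ denotes congruence modulo $2$, and a double index $(n,j)$ always satisfies $j\geq n\geq1$ and $j\equiv n$.

Start with the ray $[1,\infty)$, with vertices at the integers. Add vertices $x_1,x_2,\dots$ and, for each $(n,j)$, an edge $\varepsilon_{n,j}$ from $j$ to $x_n$. Give the resulting graph $\Gamma$ the path metric in which all edges have length $1$. Let $D_j$ be the open ball of radius $2/3$ about $j$. Add one more point $z$, and put
\[S=\Gamma\cup\{z\},\qquad A_{n,j}=\varepsilon_{n,j}\cup D_j,\qquad V_n=\bigcup_jA_{n,j},\qquad U_k=\{z\}\cup\bigcup_{n\geq k}V_n.\]
Declare $O\subseteq S$ to be open if
\begin{itemize}
\item $O\cap\Gamma$ is open for the metric,
\item whenever $x_n\in O$, the set $O$ contains $A_{n,j}$ for all but finitely many $j$,
\item if $z\in O$, then $O$ contains some $U_k$.
\end{itemize}

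The sets $U_k$ form a basis of open neighborhoods at $z$. A basis at $x_n$ is given by the sets $V_{n,k}$, where $V_{n,k}$ is the union of the open ball of radius $1/k$ about $x_n$ and all $A_{n,j}$ with $j\geq k$. At the other points, small metric balls form a basis. All these sets are path connected; note that $[k,\infty)\subseteq U_k$, so the ray extends to a path $[1,\infty]\to S$ with $\infty\mapsto z$. It follows that $S$ is connected, locally path connected, second countable, and $T_1$. A small ball about a point of $V_n\setminus\{x_n\}$ misses $V_{n,k}$ for large $k$. So the open sets $V_n$ are Hausdorff, and they cover $S\setminus\{z\}$.

Let $L$ be a second ray $[0,\infty)$ with a copy $B_n$ of the space $B$ of Lemma \ref{lem:B} attached at each integer $n\geq1$. Let $X=S\vee L$, where $z$ is identified with $0\in L$. This space has the point-set properties listed in Theorem \ref{thm:sep}.

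We use two families of continuous homomorphisms
\[v_n:\pi_1(X,z)\to\bbz_3,\qquad w_n:\pi_1(X,z)\to\bbz\subseteq\bbz_3,\]
where $w_n$ is continuous for the discrete topology on $\bbz$. The map $v_n$ is induced by the retraction of $X$ onto $B_n$ that collapses everything else. To define $w_n$, note that $V_n\setminus\{x_n\}$ is the disjoint union of the open sets $A_{n,j}\setminus\{x_n\}$. Glue $(X\setminus\{x_n\})\times\bbz$ to $V_n\times\bbz$ over $A_{n,j}\setminus\{x_n\}$, using translation by $3^j$ if $j>n$ and the identity if $j=n$. Let $w_n$ be the monodromy of this covering. It vanishes on loops that miss $x_n$. It has the value $3^j$ on a loop that passes through $x_n$ once, entering along $\varepsilon_{n,j}$ with $j>n$ and leaving along $\varepsilon_{n,n}^-$.

Let $K$ be the subgroup on which $w_n=v_n$ for all $n$. A loop meets only finitely many $B_n$, so for $g\in K$ almost all $w_n(g)$ vanish. For $i\in\{0,1\}$, we may therefore define $\chi_i:K\to\bbz/2$ by $\chi_i(g)=\sum_{n\equiv i}w_n(g)\bmod2$. Put
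\[N=\ker\chi_0\cap\ker\chi_1,\qquad H=\ker(\chi_0+\chi_1).\]
Then $N\leq H\leq K$ and $[K:N]\leq4$.

\begin{lemma}\label{lem:noH}
No map with the continuous path-covering property corresponds to $H$.
\end{lemma}

\begin{proof}
Suppose that $p:(E,e)\to(X,z)$ is such a map. For $t\in[1,\infty]$, let $\rho_t$ be the path in $S$ from $z$ to $t$ along the ray, and put $\eta_n=\rho_n\cdot\varepsilon_{n,n}$. For $j>n$, let $\delta_{n,j}$ be the loop that runs along $L$ to $B_n$, follows $b_j^-$, and returns. The loop
\[\delta_{n,j}\cdot\eta_n\cdot\varepsilon_{n,j}^-\cdot\rho_j^-\]
has $w_n=v_n=-3^j$, and $w_m=v_m=0$ for $m\neq n$. So its class lies in the coset $K\setminus H$. Hence all these loops carry $e$ to the same point $e'\neq e$.

For $|t-j|\leq1/2$, let $\zeta_{n,t}$ be $\varepsilon_{n,j}^-$ followed by the segment from $j$ to $t$. Then
\begin{equation}\label{eq:jump}
e'\rho_t=e\,\delta_{n,j}\,\eta_n\,\zeta_{n,t}.
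\end{equation}
Let $O$ be an open neighborhood of $e$. Since $\eta_n$ lies in $U_n$, these paths converge to the constant path at $z$. So there is $n_0$ with $e\eta_n\in O$ for $n\geq n_0$.

Fix $n\in\{n_0,n_0+1\}$ and let $j\to\infty$ with $|t-j|\leq 1/2$. The path $\zeta_{n,t}$ lies in $A_{n,j}$, so it converges to the constant path at $x_n$. The loop $\delta_{n,j}$ converges to a null-homotopic loop. By continuity of lifting at $e$, the right side of \eqref{eq:jump} converges to $e\eta_n\in O$. The two values of $n$ account for both parities of $j$. Therefore $e'\rho_t\in O$ for all sufficiently large finite $t$.

Thus the lift $t\mapsto e'\rho_t$ of the path $[1,\infty]\to X$ remains continuous when its final value $e'$ is replaced by $e$. This contradicts unique path lifting.
\end{proof}

To realize $N$ and $K$, we treat one parity at a time. For $i\in\{0,1\}$, let $X_i\subseteq X$ be obtained by deleting $x_n$ and the interiors of the edges $\varepsilon_{n,j}$ for all $n\not\equiv i$.

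\begin{lemma}\label{lem:Xi}
Every subgroup of $\pi_1(X_i,z)$ with totally path-disconnected coset space corresponds to a map with the continuous path-covering property.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:q}(1), it suffices to show that the deviation $d$ of a lift of a path $\alpha:I\to X_i$ is continuous, since it is then constant. Let $C=\alpha^{-1}(z)$. The graph of $\alpha|_C$ is closed, so $d|_C$ is continuous by Corollary \ref{cor:dev}. The set $X_i\setminus\{z\}$ is open and locally Hausdorff, so the same corollary shows that $d$ is constant on each component $J$ of $I\setminus C$.

Let $t\in C$ be an endpoint of $J$. We claim that $d(t)$ is the value of $d$ on $J$. Consider the closed subset
\[F=L\cup\{x_n\mid n\equiv i\}\cup\{j\mid j\not\equiv i\}\]
of $X_i$, where $j$ ranges over vertices of the ray in $S$. It is Hausdorff, because its points outside $L$ are closed and isolated and it retracts onto $L$. Its complement is the disjoint union of the open stars of the vertices $j\equiv i$, and the star of $j$ misses the neighborhood $U_{j+2}\cup L$ of $z$. If $\alpha$ mapped a subinterval of $J$ adjacent to $t$ into this complement, it would map it into a single star, contradicting $\alpha(t)=z$. So there are $t_k\in J$ with $t_k\to t$ and $\alpha(t_k)\in F$.

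The restriction of $\alpha$ to the compact set $\{t\}\cup\{t_k\mid k\in\bbn\}$ takes values in $F$, so its graph is closed. By Corollary \ref{cor:dev}, the constant sequence $d(t_k)$ converges to $d(t)$. The coset space is $T_1$, and the claim follows.

Now let $t\in C$ be arbitrary. By the claim, for each $s\in I$ there is $s'\in C$ with $|s'-t|\leq|s-t|$ and $d(s')=d(s)$. Since $d|_C$ is continuous, $d$ is continuous at $t$. It is locally constant off $C$, so it is continuous.
\end{proof}

\begin{lemma}\label{lem:NK}
Both $N$ and $K$ correspond to maps with the continuous path-covering property.
\end{lemma}

\begin{proof}
Restrict $v_n$ and $w_n$ to loops in $X_i$. Let $K_i\leq\pi_1(X_i,z)$ be the subgroup on which $w_n=v_n$ for all $n\equiv i$. Let $N_i\leq K_i$ be the subgroup on which $\sum_{n\equiv i}w_n$ is even. The group $K_i$ is the kernel of a continuous homomorphism to a power of $\bbz_3$, so its coset space is totally path-disconnected.

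The loops that avoid the point $m\in L$ form an open subset of $\Omega(X_i,z)$, and these sets cover the loop space as $m\in\bbn$ varies. On the $m$-th set, $v_n=0$ for $n\geq m$. Membership in $N_i$ is given there by closed conditions: the class lies in $K_i$, and the sum of the $w_n$ with $n<m$ and $n\equiv i$ is even. So $N_i$ is closed, and its coset space is totally path-disconnected by Lemma \ref{lem:finite}. By Lemma \ref{lem:Xi}, $K_i$ and $N_i$ correspond to maps with the continuous path-covering property over $X_i$.

Define a retraction $r_i:X\to X_i$ as follows. For $n\not\equiv i$, send the point of $\varepsilon_{n,j}$ at distance $s$ from $x_n$ to $j/s\in[j,\infty]$; in particular, $r_i(x_n)=z$. For such $n$ and $k\geq 2$ we have $r_i(V_{n,k})\subseteq[k-1,\infty]$. Also $r_i(U_k)\subseteq U_k$, and $r_i$ is the identity on $L$ and on $V_n$ for $n\equiv i$. Hence $r_i$ is continuous at $z$ and at each $x_n$, and continuity at the other points is clear.

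For $n\equiv i$, the map $r_i$ fixes $V_n$ pointwise and sends $X\setminus\{x_n\}$ into itself. So it pulls the covering that defines $w_n$ back to itself, and $w_n\circ(r_i)_\#=w_n$. Clearly $v_n\circ(r_i)_\#=v_n$ as well. Thus $K$ and $N$ are the preimages of $K_0\times K_1$ and $N_0\times N_1$ under the homomorphism induced by $(r_0,r_1):X\to X_0\times X_1$. Apply Lemma \ref{lem:basic}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Give $G=\pi_1(X,z)$ any topology in which every subgroup corresponding to a map with the continuous path-covering property has totally path-disconnected coset space. By Lemma \ref{lem:basic}(2), the quotient topology is one such topology. By Lemma \ref{lem:NK}, $G/N$ and $G/K$ are totally path-disconnected. In particular, $G/N$ is $T_1$, so the cosets of $N$ are closed. Each coset of $H$ is a finite union of these, so it is closed. By Lemma \ref{lem:finite}, $G/H$ is totally path-disconnected. However, by Lemma \ref{lem:noH}, no map with the continuous path-covering property corresponds to $H$.
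\end{proof}

\section{Diagrammatic Summary}\label{sec:diagram}

Each entry on the left below asserts that $H$ corresponds to a map of the indicated type. We abbreviate ``totally path-disconnected'' to t.p.d.
\[
\begin{array}{ccc}
 & & \pit/H\text{ t.p.d.}\\[2pt]
 & & \Downarrow{\scriptstyle(a)}\\[2pt]
\text{Hurewicz fibration with unique path lifting} & \Longleftrightarrow & \pih/H\text{ t.p.d.}\\[2pt]
\Downarrow & & \Downarrow\\[2pt]
\begin{array}{c}\text{continuous path-covering property}\\ \text{and homotopy lifting for $k$-spaces}\end{array} & \overset{(b)}{\Longleftrightarrow} & \pix/H\text{ t.p.d.}\\[2pt]
\Updownarrow{\scriptstyle(b)} & & \\[2pt]
\text{continuous path-covering property} & &
\end{array}
\]
The unlabeled arrows hold for every path-connected space. Arrow $(a)$ holds when $X$ is locally path connected (Proposition \ref{prop:between}). The arrows $(b)$ hold when $X$ is locally Hausdorff (Theorem \ref{thm:k}), and the horizontal one fails for a locally path-connected $T_1$ space (Theorem \ref{thm:sep}). None of the three one-way arrows can be reversed, even for the Hawaiian earring (Theorem \ref{thm:compare}).

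\end{document}
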